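\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\qh}{\widehat{q}}
\DeclareMathOperator{\Var}{Var}

\title{The price of heterogeneity in one-shot federated conformal prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much communication is needed to calibrate a conformal prediction set in one round, when $m$ agents with $n$ scores each have different distributions and the test point follows their mixture. Suppose that each agent sends $r$ scores and that the distributions are within Kolmogorov distance $\delta$ of the mixture. The minimax excess coverage of a training-conditionally valid set is then of order $(mn)^{-1/2}+\delta/(r\sqrt m)$, and the lower bound holds for arbitrary messages of the same length. Matching the centralized rate therefore takes about $\delta\sqrt n$ scores per agent. Our main result concerns protocols that do not know $\delta$ and are valid for all distributions. For any prescribed accuracy as a function of $\delta$, the least number of scores is an explicit integral, up to constant factors and an additive term $\log(mn)/\log m$. This gives the order of the cost of adaptation. It also shows that, when $n$ is at most polynomial in $m$, a bounded number of scores per agent ensures validity under arbitrary heterogeneity together with the centralized rate for i.i.d.\ data. The upper bounds are attained by a randomized and weighted quantile of local quantiles.
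\end{abstract}

\section{Introduction}

\subsection{Problem statement and motivation}

Consider $m$ agents, each holding $n$ calibration points, and a server that must build a prediction set after receiving one message from each of them. Given a score function $s$, the server chooses a threshold $\qh$ and returns
\[
\widehat{\mathcal C}(x)=\{y: s(x,y)\le \qh\}.
\]
We allow the agents to have different distributions. The scores of agent $j$ have cumulative distribution function (cdf) $F_j$, and the test point comes from a randomly chosen agent. Its score has cdf $\Fb=m^{-1}\sum_j F_j$, so the coverage given the calibration data is $\Fb(\qh)$. The set is \emph{marginally valid} if $\E[\Fb(\qh)]\ge 1-\alpha$. It is \emph{training-conditionally valid} if
\begin{equation}\label{eq:valid}
\PP\bigl(\Fb(\qh)\ge 1-\alpha\bigr)\ge 1-\beta .
\end{equation}
Among valid sets, we look for one whose coverage exceeds $1-\alpha$ as little as possible.

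When all the $F_j$ are equal, Humbert, Le Bars, Bellet and Arlot \cite{H24} showed that one score per agent suffices to satisfy \eqref{eq:valid} with an excess coverage of order $(mn)^{-1/2}$. This is the rate obtained by pooling the data. Federated data are rarely identically distributed, and the heterogeneous case is the first open direction listed in \cite{H24}. It raises two questions. Is the one-shot constraint still free, and if not, what does it cost? And since nobody knows beforehand how different the agents are, can one protocol be valid for all distributions and be accurate whenever the agents happen to be similar? We answer both, with matching upper and lower bounds.

\subsection{Related works}

The quantile-of-quantiles (QQ) estimator \cite{H23,H24} extends split conformal prediction \cite{P02,V12} to the one-shot setting. Each agent sends its $\ell$-th smallest score and the server keeps the $k$-th smallest message. Under heterogeneity, \cite{H23} bounds its loss of marginal coverage by a total variation term. This loss is real: Remark~\ref{rk:qq} shows that the error of QQ can be proportional to the heterogeneity even with many agents.

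Lu et al.\ \cite{L23} introduced the mixture target. With all scores pooled, their marginal coverage lies between $1-\alpha$ and $1-\alpha+1/(n+1)$. Bhattacharyya and Barber \cite{BB24} reduce the gap to order $1/(mn)$, again with pooled scores. When the agents send quantile sketches instead, the rank error of the sketch is added to the coverage bounds \cite{L23}. For instance, the recent guarantee of \cite{W26} loses a term of order $1/r$ with $r$ centroids per agent, whatever $m$ is. Other methods target an individual agent through density ratios, and either use several rounds \cite{P23} or have asymptotic guarantees \cite{V26}. To our knowledge, no communication lower bound was known for calibration with heterogeneous agents.

Our tools come partly from the literature on distributed data summaries. It is known there that random sampling, or randomly shifted order statistics, make local rank errors cancel \cite{HWYL11,A13}. This gives an error $1/(r\sqrt m)$ with $r$ values per site, so our upper bound for $\delta=1$ is essentially known. Summaries that are more precise near a given rank are studied in \cite{C21}. The lower bounds of \cite{WZ12,HY17} concern the recovery of \emph{all} quantiles and allow interaction. They cannot hold for a single quantile, which interaction makes much cheaper. Our lower bound combines the gap-majority problem used in \cite{WZ12}, the augmented indexing argument of \cite{M98}, and a strong data-processing inequality as in \cite{B16}. A communication cost of adaptation was found in \cite{CW22} for a different problem, adaptation to smoothness.

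\subsection{Contributions}

Let $\delta=\max_j\|F_j-\Fb\|_\infty$, and let $r$ be the number of scores that each agent may send. Our lower bounds also cover arbitrary messages with the bit length of $r$ scores.

For a known bound on $\delta$, we obtain the following.
\begin{itemize}
\item The minimax excess coverage under \eqref{eq:valid} is of order
\[
\frac1{\sqrt{mn}}+\frac{\delta}{r\sqrt m}
\]
for all $m\ge2$, $n\ge1$, $r\ge1$ and $\delta\in[0,1]$ (Theorem~\ref{th:minimax}). One score is enough for the centralized rate only when $\delta$ is of order at most $n^{-1/2}$. Without any assumption, $\sqrt n$ scores are necessary and sufficient.
\end{itemize}
For unknown $\delta$, we require \eqref{eq:valid} for all distributions, and an excess at most $\eps(\delta)$ at every level $\delta$.
\begin{itemize}
\item Our main result, Theorem~\ref{th:main}, covers every nondecreasing function $\eps$ above the centralized rate. Up to constant factors and an additive term $\log(mn)/\log m$, the least number of scores per agent is
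\begin{equation}\label{eq:I}
\cI(\eps):=\int_0^1\min\Bigl\{\frac1{\sqrt m\,\eps(\delta)},\ \frac{\delta}{m\,\eps(\delta)^2}\Bigr\}\,d\delta .
\end{equation}
\item We deduce the order of the price of not knowing $\delta$ (Corollary~\ref{co:adapt}), and the accuracy that a bounded number of scores can achieve (Corollary~\ref{co:bounded}).
\end{itemize}
We also give a marginally valid set whose excess coverage is at most $4/(mr)$ under arbitrary heterogeneity (Theorem~\ref{th:marg}), a factor $m$ below the sketch-based bounds. Section~\ref{sec:nj} treats unequal sample sizes and weights.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha\in(0,1)$ and $\beta\in(0,1/2)$ are fixed, $p:=1-\alpha$, $m\ge2$ and $n\ge1$. The letters $c,C$ denote positive constants that depend only on $(\alpha,\beta)$ and may change from line to line. We write $a\asymp b$ when $cb\le a\le Cb$. The score function is treated as fixed, which amounts to conditioning on the data used to learn it.

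\subsection{One-shot protocols with heterogeneous agents}

The scores $S_{i,j}$, $i\le n$, $j\le m$, are independent, and $S_{i,j}$ has cdf $F_j$. For $\delta\in[0,1]$, let $\cH(\delta)$ be the set of tuples $(F_1,\dots,F_m)$ such that $\max_j\|F_j-\Fb\|_\infty\le\delta$. Thus $\cH(0)$ is the i.i.d.\ setting, and $\cH(1)$ imposes no restriction.

In a \emph{one-shot protocol}, all parties know a random seed $\omega$ independent of the data. Agent $j$ sends a message $M_j$ that is a measurable function of its scores and of $\omega$. The server outputs $\qh\in[-\infty,+\infty]$, a measurable function of $(M_1,\dots,M_m,\omega)$.

\begin{definition}[Budget]\label{def:budget}
A protocol has budget $r\in\{1,2,\dots\}$
\begin{itemize}
\item in the \emph{score model}, where the $F_j$ are continuous, if $M_j$ consists of at most $r$ scores of agent $j$, selected by any rule, and of any fixed finite number of additional bits;
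\item in the \emph{$w$-bit model}, where the scores belong to $\{0,\dots,2^w-1\}$ and $w\ge\max\{2,\log_2 n\}$, if $M_j$ is an arbitrary string of $rw$ bits.
\end{itemize}
\end{definition}

The first model contains QQ. The second describes finite-precision scores and contains every histogram, sketch or hashing scheme. In each model, $\cH(\delta)$ is restricted to the distributions that the model allows. Our results hold in both models, with constants that do not depend on $w$. Indeed, our algorithms work for all distributions on $\mathbb R$, and they only send order statistics whose ranks are determined by $\omega$.

\subsection{Prediction set performance measure}

The size of $\widehat{\mathcal C}(x)$ increases with $\qh$, so we follow \cite{H24} and measure efficiency by the excess coverage. We define it as $\Fb(\qh^-)-p$, with a left limit, so that an unavoidable atom at the threshold is not counted. For continuous scores it equals $\Fb(\qh)-p$.

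\begin{definition}
A protocol is \emph{$\eps$-accurate on $\cH(\delta)$} if, for every element of $\cH(\delta)$,
\[
\PP\bigl(\Fb(\qh)\ge p\bigr)\ge1-\beta
\qquad\text{and}\qquad
\PP\bigl(\Fb(\qh^-)\le p+\eps\bigr)\ge1-\beta .
\]
A \emph{profile} is a nondecreasing function $\eps:[0,1]\to(0,\infty)$. A protocol \emph{achieves} the profile $\eps$ if it is $\eps(\delta)$-accurate on $\cH(\delta)$ for every $\delta\in[0,1]$.
\end{definition}

A protocol that achieves some profile is in particular valid for all distributions. We set
\[
\psi(y):=\min\{y,y^2\},\qquad \kappa:=\frac{\log(mn)}{\log m},
\qquad\text{so that}\qquad
\cI(\eps)=\int_0^1\psi\Bigl(\frac{\delta}{\sqrt m\,\eps(\delta)}\Bigr)\frac{d\delta}{\delta}.
\]
We often use that $z\psi(y)\le\psi(zy)\le z^2\psi(y)$ for $z\ge1$.

\subsection{The randomized quantile-of-quantiles}

Let $\Fh_j$ be the empirical cdf of agent $j$. For $u\in(0,1]$, $\Fh_j^{-1}(u)$ is its $\lceil nu\rceil$-th smallest score. By convention, $\Fh_j^{-1}(u)=-\infty$ for $u\le0$ and $\Fh_j^{-1}(u)=+\infty$ for $u>1$, and such values need not be sent. Let $V_1,\dots,V_m$ be independent uniform variables on $[0,1)$, drawn from the seed.

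\begin{definition}[RQQ estimator]\label{def:rqq}
Let $p_0\in(0,1)$, and let $g:\mathbb R\to(0,\infty)$ be continuous, nondecreasing on $(-\infty,p_0]$ and nonincreasing on $[p_0,\infty)$. Agent $j$ sends $\Fh_j^{-1}(u)$ for each level $u$ in
\[
\cU_j:=\Bigl\{u\in(0,1]:\ V_j+\int_0^u g\in\mathbb Z\Bigr\}.
\]
The server computes
\[
T(t):=p_0+\frac1m\sum_{j=1}^m\sum_{u\in\cU_j}\frac{\one\{\Fh_j^{-1}(u)\le t\}-\one\{u\le p_0\}}{g(u)},
\qquad
\qh(\tau):=\inf\{t\in\mathbb R: T(t)\ge\tau\}.
\]
\end{definition}

The levels form a systematic sample with intensity $g$, so each agent sends at most $\lceil\int_0^1g\rceil$ scores. The function $T$ is an unbiased estimator of $\Fb$, and $\qh(\tau)$ is a weighted quantile of local quantiles. The error that the sampling adds for agent $j$ is at most $1/g(\Fh_j(t))$ (Lemma~\ref{le:levels}). Hence $g$ needs to be large only at the levels where the agents actually lie.

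\section{Choice of the levels for coverage guarantees}\label{sec:upper}

\subsection{Marginal guarantees}

For marginal validity we take $g$ constant.

\begin{algorithm}[RQQM]\label{al:marg}
Given $r\le n$, agent $j$ sends $\Fh_j^{-1}((i-V_j)/r)$ for $i=1,\dots,r$. The server outputs the $k$-th smallest of the $mr$ values received, where $k=\lceil pmr\rceil+2$. If $k>mr$, it outputs $+\infty$.
\end{algorithm}

\begin{theorem}\label{th:marg}
For all $F_1,\dots,F_m$, the output of Algorithm~\ref{al:marg} satisfies
\[
\E\bigl[\Fb(\qh)\bigr]\ge1-\alpha
\qquad\text{and}\qquad
\E\bigl[\Fb(\qh^-)\bigr]\le1-\alpha+\frac4{mr}.
\]
\end{theorem}

Theorem~\ref{th:marg} is proved in Appendix~\ref{ap:marg}, by a swapping argument related to that of \cite{BB24}. For $r=n$, it recovers their order $1/(mn)$. Marginal coverage alone cannot give a lower bound, since returning $+\infty$ with probability $p$ and $-\infty$ otherwise has coverage exactly $p$. We therefore turn to \eqref{eq:valid}.

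\subsection{Training-conditional guarantees with a known bound on the heterogeneity}

On $\cH(\delta)$, the values $\Fh_j(t)$ at the target quantile lie within about $\delta+n^{-1/2}$ of $p$. We concentrate the levels at this scale.

\begin{algorithm}[RQQC]\label{al:known}
Given $\delta$ and $r$, let
\[
d=\delta+\frac1{\sqrt n},\qquad
g(u)=\frac r\pi\,\frac{d}{d^2+(u-p)^2},\qquad
\eta=\frac1{\sqrt{\beta m}}\Bigl(\frac1{2\sqrt n}+\frac{8d}r\Bigr).
\]
If $2\eta\le d$, output $\qh(p+\eta)$, computed with $g$ and $p_0=p$. Otherwise, output the single score $\Fh_1^{-1}\bigl(p+\delta+(4\beta n)^{-1/2}\bigr)$.
\end{algorithm}

\begin{theorem}\label{th:known}
Algorithm~\ref{al:known} has budget $r$, and it is $\eps$-accurate on $\cH(\delta)$ with
\[
\eps=\frac{34}{\beta}\Bigl(\frac1{\sqrt{mn}}+\frac{\delta}{r\sqrt m}\Bigr).
\]
\end{theorem}

Theorem~\ref{th:known} is proved in Appendix~\ref{ap:known}. Even with $r=1$, the effect of the heterogeneity is divided by $\sqrt m$. This does not happen with a fixed level.

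\begin{remark}\label{rk:qq}
Suppose that every agent sends its $\ell$-th smallest score, that $m$ is even, and that $0<\delta\le\min\{\alpha,p\}$. Consider scores in $\{0,1\}$. If $|\ell/n-p|\ge\delta/4$, set $F_j(0)=p$ for all $j$. Otherwise, set $F_j(0)=p\pm\delta/2$, with each sign for half of the agents. Shifting all the $F_j(0)$ by $-\delta/8$ or by $+\delta/8$ gives two elements of $\cH(\delta)$. By Hoeffding's inequality, both produce the same fixed vector of messages with probability at least $1-me^{-n\delta^2/32}$. A threshold $\qh\le0$ undercovers in the first case, and a threshold $\qh>0$ has excess at least $\delta/8$ in the second. So if $me^{-n\delta^2/32}<1-2\beta$, no aggregation rule is $\eps$-accurate on $\cH(\delta)$ with $\eps<\delta/8$.
\end{remark}

\subsection{Training-conditional guarantees with unknown heterogeneity}

When $\delta$ is unknown, we mix the intensities of Algorithm~\ref{al:known} over dyadic scales, with masses dictated by the profile. The difficulty is validity. The variance of $T$ is now unknown, and a single atypical agent can dominate it.

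We avoid estimating this variance. Suppose that $b$ bounds the sampling error of each agent. After a shift of $4b/m$, the estimator errs on the safe side with probability at least $1/3$, whatever its variance. We then take the largest of a few independent copies, in the spirit of the HulC \cite{KBW24}. A few \emph{guard} scores at fixed levels certify a value of $b$. The guards can be widely spaced, because $b$ is divided by $m$ while the target error is of order $m^{-1/2}$.

\begin{algorithm}[RQQC-Adapt]\label{al:adapt}
Given a profile $\eps$ and $\Gamma\ge1$, let $p_0=p+(\beta mn)^{-1/2}$. If $p_0\ge1$, output $+\infty$. Otherwise, let $d_{-1}=0$ and, for $0\le a\le\lceil\log_2\sqrt n\rceil$,
\[
d_a=\frac{2^a}{\sqrt n},\qquad
y_a=\frac{d_a}{\sqrt m\,\eps(d_{a-1})},\qquad
x_a=\Gamma\bigl(\psi(y_a)+m^{-1/4}\bigr).
\]
Define $g(u)=\sum_a x_ad_a/\bigl(d_a^2+(u-p_0)^2\bigr)$, and $\Delta_l=m^{l/8}/\sqrt n$ for $0\le l\le\lceil4\log n/\log m\rceil$.
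\begin{enumerate}
\item Agent $j$ sends the guards $\Fh_j^{-1}(p_0)$ and $\Fh_j^{-1}(p_0\pm\Delta_l)$ for all $l$. In the same message, it sends the scores of $K=\lceil\log(2/\beta)/\log(3/2)\rceil$ copies of the RQQ estimator, with independent shifts. Call these copies $\qh_1(\cdot),\dots,\qh_K(\cdot)$.
\item The server sets $t_{\min}=\min_j\Fh_j^{-1}(p_0)$ and $t_{\max}=\max_j\Fh_j^{-1}(p_0)$. It finds the smallest value $\widehat\Delta$ among the $\Delta_l$ such that
\begin{equation}\label{eq:guard}
\Fh_j^{-1}(p_0-\widehat\Delta)\le t_{\min}
\quad\text{and}\quad
\Fh_j^{-1}(p_0+\widehat\Delta)\ge t_{\max}
\qquad\text{for all }j .
\end{equation}
\item With $b=1/g(p_0+\widehat\Delta)$, it outputs
$\qh=\max\bigl\{t_{\min},\ \max_{k\le K}\qh_k(p_0+4b/m)\bigr\}$.
\end{enumerate}
\end{algorithm}

The largest $\Delta_l$ is at least $1$ and satisfies \eqref{eq:guard}, so $\widehat\Delta$ is well defined.

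\begin{theorem}\label{th:adapt}
There is a constant $\Gamma$, depending only on $\beta$, with the following property. For every profile with $\eps(0)\ge4/\sqrt{\beta mn}$, Algorithm~\ref{al:adapt} achieves $\eps$ with budget at most $C(\cI(\eps)+\kappa)$.
\end{theorem}

Theorem~\ref{th:adapt} is proved in Appendix~\ref{ap:adapt}.

\section{Lower bounds and optimal trade-offs}\label{sec:lower}

We now show that no one-shot protocol improves on Theorems~\ref{th:known} and~\ref{th:adapt}.

\subsection{Known bound on the heterogeneity}

\begin{theorem}\label{th:minimax}
In either model of Definition~\ref{def:budget}, let $\eps^\star(\delta,r)$ be the infimum of the $\eps$ such that some protocol with budget $r$ is $\eps$-accurate on $\cH(\delta)$. For all $m\ge2$, $n\ge1$, $r\ge1$ and $\delta\in[0,1]$,
\[
\eps^\star(\delta,r)\asymp\frac1{\sqrt{mn}}+\frac{\delta}{r\sqrt m}.
\]
\end{theorem}

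Theorem~\ref{th:minimax} is proved in Appendix~\ref{ap:conclude}. It shows that the centralized rate requires a budget of order $1+\delta\sqrt n$, however many agents take part. There is no loss of a factor $w$, so no encoding beats sending order statistics by more than a constant factor.

This cost is due to the one-shot constraint. With $w$ rounds, a binary search finds any quantile of the pooled scores, and each agent sends $w\lceil\log_2(n+1)\rceil$ bits in total. Under arbitrary heterogeneity, interaction thus reduces the budget from $\sqrt n$ to $\log n$.

\subsection{Unknown heterogeneity}

\begin{theorem}[Main result]\label{th:main}
Consider either model of Definition~\ref{def:budget}. If a protocol with budget $r$ achieves a profile $\eps$, then
\[
\eps(0)\ge\frac{c}{\sqrt{mn}}\qquad\text{and}\qquad\cI(\eps)\le C(r+\kappa).
\]
Consequently, for every profile with $\eps(0)\ge4/\sqrt{\beta mn}$, the least budget $r^\star(\eps)$ that achieves $\eps$ satisfies
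\[
r^\star(\eps)+\kappa\asymp\cI(\eps)+\kappa .
\]
\end{theorem}

Theorem~\ref{th:main} is proved in Appendix~\ref{ap:conclude}. When $n$ is at most polynomial in $m$, the term $\kappa$ is bounded and the theorem reads $r^\star(\eps)\asymp1+\cI(\eps)$.

The formula says that the costs of different levels of heterogeneity add up. The reason is that an agent cannot tell from its own data how far it is from the others. We build a family of distributions indexed by a long string of bits, and we show that \emph{each} bit decides the correct threshold for a suitable choice of the other agents. The message must carry information on all these bits at once, and the chain rule sums the costs.

Our first consequence compares one protocol with the best protocols tuned to each $\delta$.

\begin{corollary}[Price of adaptation]\label{co:adapt}
Let $\Lambda(r)$ be the infimum of the $\Lambda$ such that a protocol with budget $r$ achieves the profile $\delta\mapsto\Lambda\bigl((mn)^{-1/2}+\delta/(r\sqrt m)\bigr)$. There is a constant $C_0$ such that, for $C_0\kappa\le r\le\sqrt n$,
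\[
\Lambda(r)\asymp\min\bigl\{L,\sqrt{rL}\bigr\},\qquad\text{where }L=1+\log(\sqrt n/r).
\]
\end{corollary}

The second consequence concerns very short messages.

\begin{corollary}[Bounded budgets]\label{co:bounded}
Fix $\gamma\ge0$, let $n\to\infty$ with $\kappa$ bounded, and consider
\[
\eps_\gamma(\delta)=\frac4{\sqrt{\beta m}}\Bigl(\frac1{\sqrt n}+\delta\log^\gamma(e+\delta\sqrt n)\Bigr).
\]
Then $r^\star(\eps_\gamma)$ is bounded if $\gamma>1/2$. It is of order $\log\log n$ if $\gamma=1/2$, and of order $(\log n)^{1-2\gamma}$ if $\gamma<1/2$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{ap:cor}. In the regime of Corollary~\ref{co:bounded}, a bounded number of scores keeps the rate of \cite{H24} on i.i.d.\ data, while the validity of the set no longer depends on the i.i.d.\ assumption.

\section{Generalization to different $n_j$}\label{sec:nj}

Suppose now that agent $j$ holds $n_j$ scores, and that the test score has cdf $F_\lambda=\sum_j\lambda_jF_j$ for a fixed probability vector $\lambda$. Agent $j$ sends $\Fh_j^{-1}((i-V_j)/r_j)$ for $i=1,\dots,r_j$. Let $N_j(t)$ be the number of these values that are at most $t$.

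\begin{proposition}\label{pr:nj}
Let
\[
\eta^2=\frac{\log(1/\beta)}2\sum_j\lambda_j^2\Bigl(\frac1{n_j}+\frac1{r_j^2}\Bigr),
\qquad
\qh=\inf\Bigl\{t:\sum_j\frac{\lambda_jN_j(t)}{r_j}\ge p+\eta\Bigr\}.
\]
For all $F_1,\dots,F_m$, each of the events $\{F_\lambda(\qh)\ge p\}$ and $\{F_\lambda(\qh^-)\le p+2\eta\}$ has probability at least $1-\beta$.
\end{proposition}

Proposition~\ref{pr:nj} is proved in Appendix~\ref{ap:nj}. With $r_j=\lceil\sqrt{n_j}\rceil$, the margin $\eta$ is at most $\sqrt2$ times the Hoeffding margin for pooled data. The messages do not depend on $\alpha$, $\beta$ or $\lambda$.

\section{Discussion}

The absence of a communication cost in the i.i.d.\ case extends up to a heterogeneity of order $n^{-1/2}$ and no further. Beyond it, the integral \eqref{eq:I} describes what a given budget can achieve.

Several questions remain open. Theorem~\ref{th:main} does not give the order of $r^\star(\eps)$ when $\cI(\eps)$ is much smaller than $\kappa$ and $n$ is superpolynomial in $m$. We have not optimized the constants or their dependence on $(\alpha,\beta)$, and those of Algorithm~\ref{al:adapt} are large. Algorithm~\ref{al:marg} and Proposition~\ref{pr:nj} are the versions best suited to direct use. Finally, our protocols reveal individual scores, and we do not know the analogue of \eqref{eq:I} under differential privacy.

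\appendix

\section{Key preliminary results}

In the setting of Definition~\ref{def:rqq}, define for $y\in[0,1]$
\[
A_j(y):=p_0+\sum_{u\in\cU_j}\frac{\one\{u\le y\}-\one\{u\le p_0\}}{g(u)} .
\]
This function is nondecreasing and depends only on $V_j$. Since $\Fh_j^{-1}(u)\le t$ if and only if $u\le\Fh_j(t)$, we have $T(t)=m^{-1}\sum_jA_j(\Fh_j(t))$.

\begin{lemma}\label{le:levels}
Let $h=1/g$. For every $y\in[0,1]$,
\[
\E A_j(y)=y,\qquad |A_j(y)-y|\le h(y),\qquad
\Var A_j(y)\le\min\bigl\{h(y)^2/4,\ |y-p_0|\,h(y)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $J=(\min\{y,p_0\},\max\{y,p_0\}]$. On $J$, the function $h$ is monotone and at most $h(y)$, so $J_z=\{u\in J:h(u)>z\}$ is an interval. Let $\mu_z=\int_{J_z}g$. By Fubini's theorem,
\[
\int_0^{h(y)}\mu_z\,dz=\int_Jhg=|y-p_0|,
\qquad
A_j(y)-y=\pm\int_0^{h(y)}\bigl(|\cU_j\cap J_z|-\mu_z\bigr)\,dz ,
\]
where the sign is that of $y-p_0$. Now $|\cU_j\cap J_z|$ is the number of integers in an interval of length $\mu_z$ shifted by $V_j$. It has mean $\mu_z$ and differs from $\mu_z$ by at most $1$, which gives the first two claims. Almost surely it equals $\lfloor\mu_z\rfloor$ or $\lceil\mu_z\rceil$, so its variance is at most $\min\{1/4,\mu_z\}$. By Minkowski's inequality, the standard deviation of $A_j(y)$ is at most $\int_0^{h(y)}\min\{1/2,\sqrt{\mu_z}\}\,dz$. The Cauchy--Schwarz inequality concludes.
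\end{proof}

For $s\in(0,1)$, let $q_s=\inf\{t:\Fb(t)\ge s\}$. Then $\Fb(q)\ge s$ if and only if $q\ge q_s$, and $q\le q_s$ implies $\Fb(q^-)\le s$. To prove $\eps$-accuracy, it thus suffices to bound $\PP(\qh<q_p)$ and, when $p+\eps<1$, $\PP(\qh>q_{p+\eps})$. The next lemma takes care of atoms.

\begin{lemma}\label{le:couple}
Let $(F_1,\dots,F_m)\in\cH(\delta)$ and $s\in(0,1)$. There are numbers $f_j$ and independent variables $Y_j$, defined jointly with the scores and independent of the seed, such that
\[
\frac1m\sum_jf_j=s,\qquad|f_j-s|\le\delta,\qquad nY_j\sim\mathrm{Binomial}(n,f_j),
\]
and $\Fh_j(t)\le Y_j\le\Fh_j(q_s)$ for all $t<q_s$. In particular, $\Var Y_j\le1/(4n)$ and $\|Y_j-f_j\|_4\le n^{-1/2}$.
\end{lemma}

\begin{proof}
Choose $\theta\in[0,1]$ with $(1-\theta)\Fb(q_s^-)+\theta\Fb(q_s)=s$, and let $f_j=(1-\theta)F_j(q_s^-)+\theta F_j(q_s)$. Write $S_{i,j}=F_j^{-1}(U_{i,j})$ with independent uniform variables $U_{i,j}$, and set $Y_j=n^{-1}\sum_i\one\{U_{i,j}\le f_j\}$. The claims follow from $F_j(t)\le f_j\le F_j(q_s)$ for $t<q_s$, and from $\E(Y_j-f_j)^4\le n^{-4}(n/4+3n^2/16)$.
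\end{proof}

With these variables, the monotonicity of $A_j$ gives
\begin{equation}\label{eq:key}
\qh(\tau)<q_s\ \Longrightarrow\ \frac1m\sum_jA_j(Y_j)\ge\tau,
\qquad\quad
\qh(\tau)>q_s\ \Longrightarrow\ \frac1m\sum_jA_j(Y_j)<\tau .
\end{equation}

\begin{lemma}\label{le:median}
If $\xi_1,\dots,\xi_m$ are independent and centered with $|\xi_j|\le b$, where $b>0$, then $\PP(\sum_j\xi_j\ge4b)\le2/3$.
\end{lemma}

\begin{proof}
Let $\sigma^2=\sum_j\Var\xi_j$. If $\sigma\le4b$, Cantelli's inequality bounds the probability by $\sigma^2/(\sigma^2+16b^2)\le1/2$. Otherwise we use the Berry--Esseen theorem, which bounds the Kolmogorov distance between $\sum_j\xi_j/\sigma$ and a standard normal variable by $0.56\sum_j\E|\xi_j|^3/\sigma^3$ \cite{S10}. This is at most $0.56\,b/\sigma\le0.14$, so $\PP(\sum_j\xi_j>0)\le0.64$.
\end{proof}

\section{Proofs of Section~\ref{sec:upper} (coverage guarantees)}

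\subsection{Proof of Theorem~\ref{th:marg}}\label{ap:marg}

The number of values sent by agent $j$ that are at most $t$ is $N_j(t)=\lfloor r\Fh_j(t)+V_j\rfloor$. For any integer $l$, let $Q_l=\inf\{t:\sum_jN_j(t)\ge l\}$, so that $\qh=Q_k$. Suppose that we replace one score $S_{i,j}$, or one shift $V_j$, by an independent copy. Since $r\le n$, this changes $N_j(t)$ by at most $1$ for every $t$. The new thresholds $Q'_l$ therefore satisfy $Q_{l-1}\le Q'_l\le Q_{l+1}$.

First replace $S_{i,j}$. Then $Q'_k$ is independent of $S_{i,j}$ and has the law of $Q_k$, so
\[
\E F_j(Q_k)=\PP(S_{i,j}\le Q'_k)\ge\PP(S_{i,j}\le Q_{k-1}).
\]
Averaging over $i$ gives $\E F_j(Q_k)\ge\E\Fh_j(Q_{k-1})$. Next replace $V_j$. Given the scores, $Q'_{k-1}$ is independent of $V_j$ and has the law of $Q_{k-1}$, and $N_j(t)$ has mean $r\Fh_j(t)$. Hence
\[
r\,\E\Fh_j(Q_{k-1})=\E N_j(Q'_{k-1})\ge\E N_j(Q_{k-2}).
\]
Since $k-2\le mr$, we have $\sum_jN_j(Q_{k-2})\ge k-2$. Summing over $j$ yields $\E\Fb(Q_k)\ge(k-2)/(mr)\ge p$.

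The same two steps, with left limits and the bound $Q'_l\le Q_{l+1}$, give
\[
mr\,\E\Fb(Q_k^-)\le\E\sum_jN_j(Q_{k+2}^-)\le k+1\le pmr+4 .\qquad\qed
\]

\subsection{Proof of Theorem~\ref{th:known}}\label{ap:known}

The budget is at most $r$ because $\int_{\mathbb R}g=r$.

Suppose first that $2\eta\le d$. Apply Lemma~\ref{le:couple} with $s=p$ or $s=p+2\eta$. In both cases $\|Y_j-p\|_4\le n^{-1/2}+\delta+d=2d$, so
\[
\|h(Y_j)\|_2\le\frac{\pi}{rd}\bigl(d^2+\|Y_j-p\|_4^2\bigr)\le\frac{5\pi d}r .
\]
By Lemma~\ref{le:levels}, the independent variables $A_j(Y_j)$ have means $f_j$ and variances at most
\[
\frac1{4n}+\Bigl(\frac{5\pi d}{2r}\Bigr)^2\le\beta m\eta^2 .
\]
By Chebyshev's inequality, their average is at distance at least $\eta$ from $s$ with probability at most $\beta$. By \eqref{eq:key} with $\tau=p+\eta$, the algorithm is $2\eta$-accurate.

Suppose now that $2\eta>d$, and let $\eta'=(4\beta n)^{-1/2}$. With $s=p$, the event $\qh<q_s$ implies $Y_1\ge f_1+\eta'$. With $s=p+2\delta+2\eta'$, the event $\qh>q_s$ implies $Y_1<f_1-\eta'$. Each has probability at most $\beta$, and $2\delta+2\eta'\le2d/\sqrt\beta\le4\eta/\sqrt\beta$.

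In both cases the algorithm is $4\eta/\sqrt\beta$-accurate. Finally, $\eta\le8.5\,(\beta m)^{-1/2}(n^{-1/2}+\delta/r)$. \qed

\subsection{Proof of Theorem~\ref{th:adapt}}\label{ap:adapt}

Let $\eta_0=(\beta mn)^{-1/2}$. If $p_0\ge1$, the output $+\infty$ is valid and has excess $\alpha\le\eta_0\le\eps(0)$. We thus assume $p_0<1$. Write $\Fh=m^{-1}\sum_j\Fh_j$, and $\overline Y=m^{-1}\sum_jY_j$ for the variables of Lemma~\ref{le:couple}. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\PP\bigl(|\overline Y-s|\ge\eta_0\bigr)\le\beta/4 .
\end{equation}
In Steps 1--3, the constants $C$ depend only on $\beta$, and not on $\Gamma$.

\paragraph{Step 1: validity.}
Let $\widetilde q=\Fh^{-1}(p_0)$, which lies in $[t_{\min},t_{\max}]$. By Lemma~\ref{le:couple} with $s=p$, the event $\widetilde q<q_p$ implies $\overline Y\ge p+\eta_0$. It has probability at most $\beta/4$. It remains to show that, given the scores, $\qh<\widetilde q$ has probability at most $\beta/2$. Note that $\widehat\Delta$ and $b$ are functions of the scores.

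If $\widetilde q=t_{\min}$, then $\qh\ge\widetilde q$ surely. Otherwise, choose $t\in[t_{\min},\widetilde q)$ such that no score lies in $(t,\widetilde q)$, and let $z_j=\Fh_j(t)$. The average of the $z_j$ is less than $p_0$. Since $t_{\min}\le t<t_{\max}$, condition \eqref{eq:guard} gives $|z_j-p_0|\le\widehat\Delta$. By Lemma~\ref{le:levels} and the symmetry of $g$ about $p_0$, we get $|A_j(z_j)-z_j|\le b$ in each copy.

If a copy satisfies $\qh_k(p_0+4b/m)<\widetilde q$, then its function $T$ satisfies $T(t)\ge p_0+4b/m$. This implies $\sum_j(A_j(z_j)-z_j)\ge4b$, which has probability at most $2/3$ by Lemma~\ref{le:median}. The copies are independent given the scores, so $\qh<\widetilde q$ has probability at most $(2/3)^K\le\beta/2$.

\paragraph{Step 2: size of the shift.}
Fix an element of $\cH(\delta)$, and let $a\ge0$ be the least index with $d_a\ge\delta$. Write $d=d_a$ and $x=x_a$, and define
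\[
\sigma=\frac{d}{\max\{x,\sqrt x\}},\qquad
\eps'=\min\Bigl\{\eps(d_{a-1}),\ \frac{4d}{\sqrt\beta}\Bigr\}.
\]
Since $d_{a-1}\le\delta$ and $d\ge n^{-1/2}$, we have $4\eta_0\le\eps'\le\eps(\delta)$. The bound $x\ge\Gamma\psi(y_a)$ gives $\max\{x,\sqrt x\}\ge\sqrt\Gamma\,y_a$. The bound $x\ge\Gamma m^{-1/4}$ gives $\sigma\le m^{1/8}d/\sqrt\Gamma$ and $d/x\le m^{1/8}\sigma$. Therefore
\begin{equation}\label{eq:sigma}
\sigma\le\frac{\sqrt m\,\eps'}{\sqrt\Gamma},
\qquad\text{and also}\qquad
h(u)\le\frac dx\Bigl(1+\frac{(u-p_0)^2}{d^2}\Bigr),
\end{equation}
where the second inequality keeps only the term of index $a$ in $g$.

Let $\rho=\max_{j,j'}\|\Fh_j-\Fh_{j'}\|_\infty$. Every $\Delta_l\ge\rho$ satisfies \eqref{eq:guard}. Indeed, some agent has $\Fh_{j'}(t_{\min})\ge p_0$, so all agents have $\Fh_j(t_{\min})\ge p_0-\rho$. For $t<t_{\max}$, some agent has $\Fh_{j'}(t)<p_0$, so all agents have $\Fh_j(t)<p_0+\rho$. It follows that $\widehat\Delta\le m^{1/8}\max\{\rho,n^{-1/2}\}$.

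The Dvoretzky--Kiefer--Wolfowitz inequality states that $\PP(\|\Fh_j-F_j\|_\infty>z)\le2e^{-2nz^2}$ \cite{M90}. So, with probability at least $1-\beta/4$,
\[
\rho\le2\delta+\sqrt{2\log(8m/\beta)/n}\le Cd\sqrt{\log m}.
\]
On this event, \eqref{eq:sigma} gives
\begin{equation}\label{eq:shift}
\frac{4b}m\le\frac Cm\cdot m^{1/8}\sigma\cdot m^{1/4}\log m\le\frac{C\sigma}{\sqrt m}\le\frac{C\eps'}{\sqrt\Gamma}.
\end{equation}

\paragraph{Step 3: excess coverage.}
Let $s=p+\eps'$, which we may assume to be less than $1$, and apply Lemma~\ref{le:couple}. Since $0\le s-p_0\le4d/\sqrt\beta$, we have $\|Y_j-p_0\|_4\le Cd$. By Lemma~\ref{le:levels} and \eqref{eq:sigma},
\[
\E\bigl(A_j(Y_j)-Y_j\bigr)^2
\le\min\Bigl\{\E h(Y_j)^2,\ \E\bigl[|Y_j-p_0|\,h(Y_j)\bigr]\Bigr\}
\le C\min\Bigl\{\frac{d^2}{x^2},\frac{d^2}x\Bigr\}=C\sigma^2 .
\]
The variables $A_j(Y_j)-Y_j$ are independent and centered. Hence, in each copy,
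\begin{equation}\label{eq:dev}
\PP\Bigl(\Bigl|\frac1m\sum_jA_j(Y_j)-\overline Y\Bigr|>\frac{\eps'}4\Bigr)\le\frac{C\sigma^2}{m\eps'^2}\le\frac C\Gamma .
\end{equation}
Choose $\Gamma$ so large that \eqref{eq:shift} is at most $\eps'/4$ and \eqref{eq:dev} is at most $\beta/(2K)$. Together with \eqref{eq:cheb}, this shows that the following holds for all copies with probability at least $1-\beta$:
\[
\overline Y\ge s-\eta_0\ge p_0,
\qquad
\frac1m\sum_jA_j(Y_j)\ge s-\eta_0-\frac{\eps'}4\ge p_0+\frac{\eps'}4\ge p_0+\frac{4b}m .
\]
The first inequality gives $t_{\min}\le\widetilde q\le q_s$. By \eqref{eq:key}, the second gives $\qh_k(p_0+4b/m)\le q_s$ for all $k$. Thus $\qh\le q_s$, and the excess is at most $\eps'\le\eps(\delta)$.

\paragraph{Step 4: budget.}
Each agent sends at most $C\kappa$ guards and $K\lceil\pi\sum_ax_a\rceil$ other scores. The terms $m^{-1/4}$ add up to at most $C(1+\log n)/\log m\le C\kappa$. The assumption on $\eps(0)$ gives $y_0\le1$ and $y_1\le2$. For $a\ge2$ and $\delta\in[d_{a-2},d_{a-1}]\subset[0,1]$, we have $\delta/(\sqrt m\,\eps(\delta))\ge y_a/4$. Integrating over these intervals gives $\sum_{a\ge2}\psi(y_a)\le16\,\cI(\eps)/\log2$. Since $\kappa\ge1$, the budget is at most $C(\cI(\eps)+\kappa)$. \qed

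\section{Proofs of Section~\ref{sec:lower} (lower bounds)}

Let $\nu_0=\min\{\alpha,p\}/8$. All the tests below rest on one observation. For an $\eps$-accurate protocol and any $t\in\mathbb R$,
\begin{equation}\label{eq:test}
\Fb(t)<p\ \Longrightarrow\ \PP(\qh\le t)\le\beta,
\qquad\quad
\Fb(t)>p+\eps\ \Longrightarrow\ \PP(\qh\le t)\ge1-\beta .
\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{le:reduce}
Given a protocol with budget $r$ in the score model, there are an integer $w$ and a protocol with budget $2r$ in the $w$-bit model that is $\eps$-accurate on $\cH(\delta)$ whenever the first one is.
\end{lemma}

\begin{proof}
Add independent uniform variables $U_{i,j}\in(0,1)$ to the seed, and run the given protocol on the scores $S_{i,j}-U_{i,j}$. Their cdfs $G_j$ are the linear interpolations of the $F_j$. They are continuous and no more heterogeneous than the $F_j$. To send one of these scores, an agent sends $i$ and $S_{i,j}$. The message then has $rw+O(1)$ bits as $w\to\infty$, which is at most $2rw$ for large $w$. If the given protocol returns $q$, output $\qh=\lceil q\rceil$. Then $\Fb(\qh^-)\le m^{-1}\sum_jG_j(q)\le\Fb(\qh)$, so both guarantees carry over.
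\end{proof}

From now on, we may therefore work in the $w$-bit model.

\begin{lemma}\label{le:central}
If a protocol is $\eps$-accurate on $\cH(0)$, then $\eps\ge c/\sqrt{mn}$.
\end{lemma}

\begin{proof}
We may assume $0<\eps\le\nu_0$. Consider i.i.d.\ scores in $\{0,1\}$, with $\Fb(0)=p-\eps$ or $\Fb(0)=p+2\eps$. By \eqref{eq:test}, the two laws of the $mn$ scores are at total variation distance at least $1-2\beta$. Their Kullback--Leibler divergence is at most $Cmn\eps^2$, and Pinsker's inequality concludes.
\end{proof}

\begin{lemma}\label{le:sdpi}
For $j\le m_1$, let $Q_{j,+}$ and $Q_{j,-}$ be distributions on a finite set. Let $I_j$ be the mutual information, in nats, between a uniform sign $\xi$ and a draw from $Q_{j,\xi}$. For $\theta\in[0,1]$, the two product measures
\[
\bigotimes_{j\le m_1}\Bigl(\frac{1\pm\theta}2\,Q_{j,+}+\frac{1\mp\theta}2\,Q_{j,-}\Bigr)
\]
are at total variation distance at most $2\theta\bigl(\sum_jI_j\bigr)^{1/2}$.
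\end{lemma}

\begin{proof}
Let $Q_j=(Q_{j,+}+Q_{j,-})/2$ and write $dQ_{j,\pm}/dQ_j=1\pm\phi_j$, where $|\phi_j|\le1$. Then
\[
I_j=\tfrac12\,\E_{Q_j}\bigl[(1+\phi_j)\log(1+\phi_j)+(1-\phi_j)\log(1-\phi_j)\bigr]\ge\tfrac12\,\E_{Q_j}\phi_j^2 .
\]
The two $j$-th factors have densities $1\pm\theta\phi_j$. Their Hellinger affinity is $\E_{Q_j}(1-\theta^2\phi_j^2)^{1/2}\ge1-2\theta^2I_j$. The affinity $\rho$ of the products thus satisfies $1-\rho\le2\theta^2\sum_jI_j$. The total variation distance is at most $\sqrt{2(1-\rho)}$.
\end{proof}

\subsection{The costs of different scales add up}

\begin{proposition}\label{pr:sum}
Let $\nu_1,\dots,\nu_R\in(0,\nu_0]$ satisfy $\nu_{a+1}\le\nu_a/2$. Let $k_1,\dots,k_R$ be positive integers with $\sum_ak_a\le\sqrt n/2$, and let $0<\eps_a\le\nu_a/(13k_a)$. If a protocol with budget $r$ in the $w$-bit model is $\eps_a$-accurate on $\cH(4\nu_a)$ for every $a$, then
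\[
\sum_{a=1}^R\min\Bigl\{k_a,\ \frac{\nu_a^2}{k_a\,m\,\eps_a^2}\Bigr\}\le C_1r ,
\]
where $C_1$ depends only on $\beta$.
\end{proposition}

\begin{proof}
We proceed in four steps.

\paragraph{Step 1: one family of distributions for all scales.}
Let $v=\lfloor w/2\rfloor\ge w/3$ and $N=\sum_ak_a$. For $1\le b\le N$, \emph{block} $b$ is the set $\{(b-1)2^v+1,\dots,b2^v\}$. Let $t_\infty=N2^v+1$. Since $N\le2^{w/2-1}$ and $w\ge2$, we have $t_\infty\le2^w-1$.

Assign the first $k_1$ blocks to scale $1$, the next $k_2$ blocks to scale $2$, and so on. A block $b$ of scale $a$ has mass $\mu_b=\nu_a/k_a$. The remaining mass $D_b=\sum_{b'\ge b}\mu_{b'}$ then satisfies $D_b\le2\nu_a$.

Cut a string $z\in\{0,1\}^{Nv}$ into $N$ consecutive words of $v$ bits. Let $z^{(b)}\in\{0,\dots,2^v-1\}$ be the integer written by the $b$-th word, most significant bit first. Let $F_z$ be the cdf that puts
\begin{itemize}
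\item mass $p-D_1$ at $0$;
\item mass $\mu_b$ at the point $(b-1)2^v+1+z^{(b)}$ of block $b$, for each $b$;
\item mass $\alpha$ at $t_\infty$.
\end{itemize}
Let $Z$ be a uniform string independent of $\omega$, and let agent $j$ draw its sample from $F_Z$. Define the conditional mutual informations $I_{j,i}=I(Z_i;M_j\mid Z_1,\dots,Z_{i-1},\omega)$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{i=1}^{Nv}I_{j,i}=I(Z;M_j\mid\omega)\le rw\log2 .
\end{equation}

\paragraph{Step 2: an instance in which bit $i$ decides the threshold.}
Fix a position $i$. It belongs to the word of some block $b$, of some scale $a$. Fix also a prefix $\zeta\in\{0,1\}^{i-1}$. Let $t=t(\zeta)$ be the location of the atom in block $b$ for the string $(\zeta,0,1,\dots,1)$. Every string $z$ that extends $\zeta$ satisfies
\[
F_z(t)=p-D_b+\mu_b\one\{z_i=0\}.
\]
All these cdfs $F_z$ coincide outside the interval $J=[(b-1)2^v+1,\,t_\infty)$, and they take values in $[p-D_b,p]$ on $J$.

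Let $m_1=\lfloor m/2\rfloor\ge m/3$. Give each agent $j\le m_1$ the cdf $F_{z^j}$, for some string $z^j$ extending $\zeta$. Give all the other agents the cdf that agrees with these outside $J$ and is constant on $J$, equal to
\[
p+\frac{m_1}{m-m_1}\Bigl(D_b-\frac{\mu_b}2\Bigr)\in[p,\,p+D_b].
\]
This is a cdf because $D_b\le\alpha$, and it depends on the $z^j$ only through $\zeta$. Any two of the $m$ cdfs differ by at most $2D_b$, so the instance belongs to $\cH(4\nu_a)$. Set $\xi_j=+1$ if $z^j_i=0$, and $\xi_j=-1$ otherwise. The constant above was chosen so that
\begin{equation}\label{eq:major}
\Fb(t)=p+\frac{\mu_b}{2m}\sum_{j\le m_1}\xi_j .
\end{equation}

\paragraph{Step 3: information about bit $i$.}
Let
\[
\theta=\min\Bigl\{1,\ \max\Bigl\{\frac4{\sqrt{(1-2\beta)m_1}},\ \frac{13\eps_a}{\mu_b}\Bigr\}\Bigr\}.
\]
By assumption $13\eps_a\le\mu_b$, so $\theta\ge13\eps_a/\mu_b$. Define two priors on the instances of Step 2. Under both, $\zeta$ is uniform, and the bits of the $z^j$ after position $i$ are independent and uniform. The signs $\xi_j$ are i.i.d.\ and independent of the rest, with mean $+\theta$ under the first prior and $-\theta$ under the second. Denote by $\PP_+$ and $\PP_-$ the resulting joint laws of the instance, the scores and the seed.

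Under $\PP_\pm$, we have $\pm\sum_j\xi_j\ge m_1\theta/2$ except with probability at most $(1-2\beta)/4$. This is immediate if $\theta=1$, and it follows from Chebyshev's inequality otherwise. On this event, \eqref{eq:major} gives $\Fb(t)\ge p+\mu_b\theta/12>p+\eps_a$ under $\PP_+$, and $\Fb(t)<p$ under $\PP_-$. Applying \eqref{eq:test} to each instance, we obtain
\[
\PP_+\bigl(\qh\le t(\zeta)\bigr)-\PP_-\bigl(\qh\le t(\zeta)\bigr)\ge(1-2\beta)-\frac{1-2\beta}2=\frac{1-2\beta}2 .
\]

The pair $(\zeta,\omega)$ has the same law under $\PP_+$ and $\PP_-$. Given this pair, the messages are independent, and those of the agents $j>m_1$ have the same law under both. For $j\le m_1$, let $Q_{j,\pm}$ be the law of $M_j$ given $(\zeta,\omega)$ and $\xi_j=\pm1$. We are then in the setting of Lemma~\ref{le:sdpi}, and the average of $I_j$ over $(\zeta,\omega)$ is exactly $I_{j,i}$. By that lemma and Jensen's inequality,
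\[
\frac{1-2\beta}2\le2\theta\Bigl(\sum_{j\le m_1}I_{j,i}\Bigr)^{1/2}.
\]
By the definition of $\theta$, this gives
\[
\frac1{m_1}\sum_{j\le m_1}I_{j,i}\ge\frac{c}{m_1\theta^2}\ge c\,\min\Bigl\{1,\ \frac{\nu_a^2}{k_a^2\,m\,\eps_a^2}\Bigr\},
\]
with $c$ depending only on $\beta$.

\paragraph{Step 4: conclusion.}
Scale $a$ has $k_av\ge k_aw/3$ positions $i$. Sum the last inequality over all positions, and compare with \eqref{eq:chain} averaged over $j\le m_1$. The factor $w$ cancels, and the result follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:minimax} and~\ref{th:main}}\label{ap:conclude}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
The upper bound is Theorem~\ref{th:known}. Consider a protocol with budget $r$ that is $\eps$-accurate on $\cH(\delta)$. By Lemma~\ref{le:central}, $\eps\ge c/\sqrt{mn}$. It remains to show that $\eps\ge c\delta/(r\sqrt m)$ when $\delta>0$.

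Let $k=\lfloor C_1r\rfloor+1\le Cr$ and $\nu=\nu_0\delta$, so that $4\nu\le\delta$. If $k>\sqrt n/2$, then $r\ge c\sqrt n$ and the claim follows from the first bound. If $\eps>\nu/(13k)$, the claim is immediate. In the remaining case, Proposition~\ref{pr:sum} applies with a single scale. Since $k>C_1r$, it gives $\nu^2/(km\eps^2)<k$, that is, $\eps>\nu/(k\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bound on $\eps(0)$ is Lemma~\ref{le:central}. It shows that replacing $\eps$ by $\max\{\eps,(mn)^{-1/2}\}$ changes $\cI(\eps)$ by at most a constant factor. We may thus assume $\eps\ge(mn)^{-1/2}$. For $a\ge1$, let
\[
\nu_a=2^{1-a}\nu_0,\qquad\eps_a=\eps(4\nu_a),\qquad y_a=\frac{\nu_a}{\sqrt m\,\eps_a}\le\nu_a\sqrt n .
\]
Since $\eps$ is nondecreasing, we have $\delta/(\sqrt m\,\eps(\delta))\le Cy_a$ on $[4\nu_a,8\nu_a]$ for $a\ge2$, and on $[4\nu_1,1]$ for $a=1$. Hence $\cI(\eps)\le C\sum_{a\ge1}\psi(y_a)$. We split this sum into three parts.

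The indices with $\nu_a<n^{-1/2}$ contribute at most $2$. There are at most $C(1+\log n)$ other indices. Among them, those with $y_a<13/\sqrt m$ contribute at most $169/m$ each, and so at most $C\kappa$ in total.

For the remaining indices, let $k_a=\lceil y_a/26\rceil$. We check the assumptions of Proposition~\ref{pr:sum}. First, $k_a\le2\nu_a\sqrt n$, so $\sum_ak_a\le4\nu_0\sqrt n\le\sqrt n/2$. Second, the condition $\eps_a\le\nu_a/(13k_a)$ reads $13k_a\le\sqrt m\,y_a$. It holds when $k_a=1$ because $y_a\ge13/\sqrt m$, and when $k_a\ge2$ because then $k_a\le y_a/13$. In both cases $\min\{k_a,y_a^2/k_a\}\ge\psi(y_a)/26$. By Proposition~\ref{pr:sum}, these indices contribute at most $26C_1r$.

This proves $\cI(\eps)\le C(r+\kappa)$. The last statement of the theorem follows by combining this bound with Theorem~\ref{th:adapt}.
\end{proof}

\subsection{Proofs of Corollaries~\ref{co:adapt} and~\ref{co:bounded}}\label{ap:cor}

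For the profile of Corollary~\ref{co:adapt}, with $\delta_r=r/\sqrt n\le1$,
\[
\frac{\delta}{\sqrt m\,\eps(\delta)}=\frac r\Lambda\cdot\frac{\delta}{\delta_r+\delta}\asymp\frac r\Lambda\min\Bigl\{1,\frac\delta{\delta_r}\Bigr\}.
\]
Integrating separately over $[0,\delta_r]$ and $[\delta_r,1]$ gives $\cI(\eps)\asymp L\,\psi(r/\Lambda)$. Let $\Lambda_0=\min\{L,\sqrt{rL}\}\ge1$, which solves $L\,\psi(r/\Lambda_0)=r$. If the profile is achieved with budget $r\ge\kappa$, Theorem~\ref{th:main} gives $L\,\psi(r/\Lambda)\le Cr$, hence $\Lambda\ge c\Lambda_0$. Conversely, take $\Lambda=C'\Lambda_0$ with $C'\ge4/\sqrt\beta$. Theorem~\ref{th:adapt} achieves the profile with budget at most $C(r/C'+r/C_0)$. This is at most $r$ when $C'$ and $C_0$ are large enough.

For the profile of Corollary~\ref{co:bounded}, the argument of $\psi$ is at most $1$. With $z=\delta\sqrt n$, we get
\[
\cI(\eps_\gamma)=\frac\beta{16}\int_0^{\sqrt n}\frac{z\,dz}{\bigl(1+z\log^\gamma(e+z)\bigr)^2},
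\qquad\text{so}\qquad
1+\cI(\eps_\gamma)\asymp1+\int_1^{\sqrt n}\frac{dz}{z\log^{2\gamma}(e+z)} .
\]
The three regimes follow from Theorem~\ref{th:main}. \qed

\section{Proof of Section~\ref{sec:nj} (different $n_j$)}\label{ap:nj}

The proof of Lemma~\ref{le:couple} applies to $F_\lambda$. For $s\in(0,1)$ and $q_s=F_\lambda^{-1}(s)$, it gives independent variables $Y_j$ with $n_jY_j\sim\mathrm{Binomial}(n_j,f_j)$ and $\sum_j\lambda_jf_j=s$. Let $W_j=\lfloor r_jY_j+V_j\rfloor/r_j$. As in \eqref{eq:key}, the event $\qh<q_s$ implies $\sum_j\lambda_jW_j\ge p+\eta$, and the event $\qh>q_s$ implies $\sum_j\lambda_jW_j<p+\eta$.

Given $Y_j$, the variable $W_j$ has mean $Y_j$ and lies in an interval of length $1/r_j$. Applying Hoeffding's lemma first conditionally on $Y_j$, and then to $Y_j$, gives
\[
\E\,e^{z(W_j-f_j)}\le\exp\Bigl(\frac{z^2}8\Bigl(\frac1{r_j^2}+\frac1{n_j}\Bigr)\Bigr),\qquad z\in\mathbb R .
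\]
By the Chernoff bound, each of the events $\pm\bigl(\sum_j\lambda_jW_j-s\bigr)\ge\eta$ has probability at most $\beta$. Taking $s=p$ proves the first claim. Taking $s=p+2\eta$ proves the second, which is trivial if $p+2\eta\ge1$. \qed

\end{document}
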